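\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{notation}{Notation}
\newtheorem{definition}[notation]{Definition}
\newtheorem{lemma}[notation]{Lemma}
\newtheorem{example}[notation]{Example}
\newtheorem{remark}[notation]{Remark}

\newcommand{\ee}{\mathbf{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Number of terms in cyclotomic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How sparse can a cyclotomic polynomial be? Let $n$ be square-free with $k$ prime factors, the largest being $n^{1/u}$. The known results on the maximum gap show that $\Phi_n$ has at least $n^{1/u}$ non-zero terms, and this exponent tends to $0$ as $u$ grows. We prove that the true exponent tends to~$1$: there are at least $c_k\,n^{1-C/\log 2u}$ terms, where $C$ is absolute and $c_k>0$ depends only on $k$. We also show that $\Phi_n$ has $n^{1-o(1)}$ terms for almost all $n$, and that for $k$ primes of comparable size the least possible order of the number of terms is exactly $n^{1-1/k}$.
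\end{abstract}

\section{Introduction}

The cyclotomic polynomial $\Phi_n$ is the minimal polynomial over $\mathbb{Q}$ of a primitive $n$-th root of unity. Most of the literature on its coefficients concerns their size; see the survey~\cite{Sanna}. This paper concerns how many of them are non-zero. We write $\theta(f)$ for the number of non-zero terms of $f$. Since $\Phi_n(x)=\Phi_{\rad(n)}(x^{n/\rad(n)})$, it is enough to understand $\theta(\Phi_n)$ for square-free $n$.

For two prime factors the picture is clear. In 1966, Carlitz~\cite{Carlitz} found a formula for $\theta(\Phi_{p_1p_2})$, which implies $\theta(\Phi_n)>n^{1/2}$. Sparse examples were given in 1979 by Lenstra~\cite{Lenstra}, and in 2012 Bzd\c{e}ga~\cite{Bz12} showed that the exponent $1/2$ is best possible. Such examples were counted by Fouvry~\cite{Fouvry} and by Shparlinski and Wijaya~\cite{SW}. For three prime factors, Bzd\c{e}ga~\cite{Bz14} proved $\theta(\Phi_n)>n^{1/3}$, and exact formulas are available for special families~\cite{AHL,AD}.

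For arbitrarily many prime factors, sparsity has been approached through the maximum gap $g$, the largest difference of consecutive exponents. Extending~\cite{HLLP}, Al-Kateeb, Ambrosino, Hong and Lee~\cite{AAHL} proved that $g(\Phi_{mp})=\varphi(m)$ for odd square-free $m$ and prime $p>m$. They named the sparsity of $\Phi_n$ as the larger goal. Recently Zheng~\cite{Zheng} showed that $g(\Phi_{mp})\le\varphi(m)$ for every prime $p\nmid m$. Dividing the degree by the maximum gap, we get
\[
\theta(\Phi_n)\ \ge\ p_{\max}\ =\ n^{1/u},\qquad u=\frac{\log n}{\log p_{\max}},
\]
where $p_{\max}$ is the largest prime factor of $n$. This leaves room for extremely sparse polynomials when $u$ is large, that is, when no prime factor dominates. Our main result says that, up to a constant depending on the number of prime factors, these polynomials are all nearly dense.

\begin{theorem}[Main]\label{main}
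There is an absolute constant $C$ with the following property. If $n>1$ is square-free with $k$ prime factors, the largest being $n^{1/u}$, then
\[
\theta(\Phi_n)\ \ge\ e^{-Ck^22^k}\ n^{\,1-C/\log 2u}.
\]
\end{theorem}

\noindent Nothing is assumed about the relative sizes of the primes or about congruences among them. The same bound holds for the inverse cyclotomic polynomial (Remark~\ref{inverse}). For a typical index, the exponent is $1-o(1)$ even though $u$ is not large.

\begin{theorem}[Almost all indices]\label{typical}
For all positive integers $n$ outside a set of density zero,
\[
\theta(\Phi_n)\ \ge\ n\exp\left(-(\log n)^{0.7}\right).
\]
\end{theorem}

\noindent In the worst case, however, a loss in the exponent is unavoidable, however many primes there are. When the primes have comparable size we determine it exactly.

\begin{theorem}[Comparable primes]\label{balanced}
Let $k\ge2$, and consider $n=p_1\cdots p_k$ with primes $k^2\le p_1<\cdots<p_k$.
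\begin{enumerate}
\item We have $\theta(\Phi_n)\ge (ek)^{-k}\,p_1^{2k-1}/n$. In particular, if $p_k\le2p_1$, then $\theta(\Phi_n)\ge(4ek)^{-k}\,n^{1-1/k}$.
\item There is a constant $C_k$ such that $\theta(\Phi_n)\le C_k\,n^{1-1/k}$ for infinitely many such $n$ with $p_k\le 2p_1$.
\end{enumerate}
\end{theorem}

\noindent Thus the best possible loss in Theorem~\ref{main} lies between about $1/u$ and $C/\log 2u$. We do not determine it, and we do not know whether $\theta(\Phi_n)\ge c_k\,n/p_{\max}$ always holds. Also, because of the factor $e^{-Ck^22^k}$, Theorem~\ref{main} has content only for $k$ up to about $\log_2\log n$. It says nothing about the product of the first $k$ primes.

The proof starts from the formula
\begin{equation}\label{mobius}
\Phi_n=\prod_{\sigma\mid n}\left(1-x^{n/\sigma}\right)^{\mu(\sigma)}\qquad(n>1).
\end{equation}
At a cost depending only on $k$, we can delete some of the binomials in the denominator and turn the others into finite geometric series. The exponents in the product of these series form a large box. The difficulty comes from the numerator. If the exponent of one of its binomials is a short vector with respect to the box, then most of the box cancels. For almost all $n$ the box with directions $n/p$ escapes this. For the indices constructed in Theorem~\ref{balanced}-2 it does not.

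The \emph{key} point is that \emph{one can always find a box that escapes cancellation, by giving up a small proportion of the primes} (Theorem~\ref{existence}). Each remaining prime $p$ gets the direction $n/(p\alpha_p\tau_p)$, where $\alpha_p$ and $\tau_p$ are products of primes that were given up. The factor $\alpha_p$ is a word of an error-correcting code and $\tau_p$ is random. The code allows us to recover the $\tau_p$ from any binomial that causes cancellation, and there are too few binomials to account for all the random choices.

Some of the tools are borrowed. Evaluating at a well chosen point of the unit circle is standard in the study of heights; see for instance~\cite{BPV}. The code is the Reed--Solomon code, used as a family of almost disjoint sets as in~\cite{NW}. The examples in Theorem~\ref{balanced} use Heath-Brown's special sets~\cite{HB} and the Maynard--Tao theorem~\cite{Maynard}.

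Here is the plan. Section~\ref{sec:boxes} defines free boxes and shows that a free box forces many terms (Theorem~\ref{box}). Section~\ref{sec:layers} constructs a large free box (Theorem~\ref{existence}). Section~\ref{sec:roots} is independent of these two and contains the lemmas for comparable primes. Section~\ref{sec:terms} deduces the three theorems above.

\section{Boxes}\label{sec:boxes}

In this section we reduce the counting of terms to a Diophantine condition on the divisors of $n$. Lemma~\ref{value} bounds $\theta(\Phi_n)$ by the value of a product at a root of unity. Lemma~\ref{goodroot} finds a root of unity where that value is large. Implied constants are absolute unless we say otherwise.

\begin{notation}\label{basic}
Let $n>1$ be square-free with at most $k$ prime factors. Put
\[
J=2^{k+3},\qquad M=\lcm(1,2,\ldots,J),\qquad n_0=\gcd(n,M),\qquad n_1=n/n_0 .
\]
We write $\ee(\xi)=e^{2\pi i\xi}$ and $[T]_x=1+x+\cdots+x^{T-1}$, and $\|\xi\|$ is the distance from $\xi$ to $\Z$.
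\end{notation}

\noindent Note that $M\ge J\ge16k$, that $n_0\le\min(M,J^k)$, and that $\gcd(n_1,M)=1$. By Chebyshev's estimate, $\log M=O(2^k)$. We will use the elementary bounds
\begin{equation}\label{geom}
\left|[T]_{\ee(\xi)}\right|\le \frac T2\ \ \text{ if }\ \|\xi\|\ge\frac1T,
\qquad\qquad
\left|[T]_{\ee(\xi)}\right|\ge \frac T2\ \ \text{ if }\ \|\xi\|\le\frac1{2T}.
\end{equation}

\begin{definition}[Box, relation, free box]\label{def:box}
Let $0<\delta\le1/2$. A \emph{$\delta$-box} consists of a set $R$ of prime factors of $n$, all greater than $M^4/\delta$, together with a divisor $\sigma_p$ of $n_1$ for each $p\in R$, such that
\begin{enumerate}
\item $\mu(\sigma_p)=-1$,
\item $p$ is the least prime factor of $\sigma_p$, and no other member of $R$ divides $\sigma_p$.
\end{enumerate}
A \emph{relation} for a divisor $\sigma$ of $n_1$ is a congruence
\begin{equation}\label{rel}
\frac{M^2}{\sigma}\ \equiv\ \sum_{p\in R}\frac{c_p}{\sigma_p}\pmod 1,\qquad c_p\in\Z,\quad |c_p|<\delta p .
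\end{equation}
The divisors $1$ and $\sigma_p$ $(p\in R)$ are called \emph{trivial}. The box is \emph{free} if no non-trivial divisor of $n_1$ has a relation.
\end{definition}

\begin{example}
Let $n=pq$ with large primes $p<q$, and take $R=\{p,q\}$, $\sigma_p=p$, $\sigma_q=q$. If $q=2p-1$, then $1/(pq)=2/q-1/p$, so the box is not free. Accordingly, most terms cancel in $(1-x)[U]_{x^q}[U]_{x^p}$ for large $U<p$. In this case $\Phi_{pq}$ has only $4p-5$ terms.
\end{example}

\begin{lemma}[Shape of a relation]\label{shape}
Suppose that \eqref{rel} holds.
\begin{enumerate}
\item Let $p\in R$. If $p\nmid\sigma$, then $c_p=0$. If $p\mid\sigma$, then $c_p$ is the solution of least absolute value of
\begin{equation}\label{cp}
c_p\,(\sigma/p)\equiv M^2\,(\sigma_p/p)\pmod p,
\end{equation}
and this solution is coprime to $\sigma_p$.
\item Every prime factor of $\sigma$ divides at least one of the $\sigma_p$ with $p\in R$, $p\mid\sigma$.
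\item Every prime that divides exactly one of the $\sigma_p$ with $p\in R$, $p\mid\sigma$ is a factor of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left side of \eqref{rel} has exact denominator $\sigma$. On the right, a prime $p\in R$ occurs only in the denominator $\sigma_p$. This gives $p\mid c_p$ if $p\nmid\sigma$, and it gives \eqref{cp} if $p\mid\sigma$. Recall that $|c_p|<p/2$. The least solution of \eqref{cp} is non-zero and smaller in absolute value than every prime factor of $\sigma_p$. This proves the first claim. Hence the non-zero fractions on the right of \eqref{rel} are in lowest terms, and the other two claims follow.
\end{proof}

\begin{lemma}[Terms from a value]\label{value}
Take any box and any integers $1\le U_p\le p$ $(p\in R)$. Let
\[
F=\prod_{\substack{\sigma\mid n,\ \sigma>1\\ \mu(\sigma)=1}}\left(1-x^{n/\sigma}\right)\ \cdot\ \prod_{p\in R}[U_p]_{x^{n/\sigma_p}} .
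\]
Then $\theta(\Phi_n)\ge2^{-2^k}|F(\zeta)|$ for every $\zeta$ with $\zeta^n=1$.
\end{lemma}

\begin{proof}
Let $\bar F$ be the remainder of $F$ modulo $x^n-1$. Since $F(\zeta)=\bar F(\zeta)$, the lemma follows from two claims.
\begin{enumerate}
\item $\theta(\bar F)\le2^{2^{k-1}}\theta(\Phi_n)$.

Let $Q$ be the product of the binomials $1-x^{U_pn/\sigma_p}$ for $p\in R$ and the binomials $1-x^{n/\sigma}$ for all other $\sigma\mid n$ with $\mu(\sigma)=-1$. There are at most $2^{k-1}$ factors. By \eqref{mobius}, $\Phi_nQ=(1-x^n)F$. Therefore
\[
x\,(\Phi_nQ)'\equiv-nF\pmod{x^n-1}.
\]
Neither differentiation nor reduction modulo $x^n-1$ increases the number of terms.

\item Every coefficient of $\bar F$ has absolute value at most $2^{2^{k-1}}$.

The numbers $\sum_p c_p\,n/\sigma_p$ with $0\le c_p<U_p$ are distinct modulo $n$, because the residue modulo $p$ determines $c_p$. So the second product in $F$ reduces to a polynomial with coefficients $0$ and $1$. The first product is a signed sum of at most $2^{2^{k-1}}$ monomials.\qedhere
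\end{enumerate}
\end{proof}

\begin{lemma}[A good root of unity]\label{goodroot}
For every free $\delta$-box there is an integer $t$ such that
\[
\left\|\frac t{\sigma_p}\right\|\le\frac{8kM^3}{\delta p}\quad\text{for all }p\in R,
\qquad\qquad
\left\|\frac t\sigma\right\|\ge\frac1{2J^k}\quad\text{for all }\sigma\mid n\text{ with }\sigma>1,\ \mu(\sigma)=1 .
\]
\end{lemma}

\begin{proof}
Put $T_p=\lceil\delta p/M^2\rceil$ and $V_p=\lfloor T_p/(4k)\rfloor$. Then $M^2<T_p\le p/2$ and $V_p\ge T_p/(8k)\ge2M$. We take $t=n_1+n_0s$ for a random $s$.
\begin{enumerate}
\item \emph{The distribution of $s$.} Give $s\in\{0,\ldots,n_1-1\}$ the weight
\[
\frac1{n_1}\prod_{p\in R}\frac1{T_p}\left|[T_p]_{\ee(s/\sigma_p)}\right|^2 .
\]
Expanding these Fej\'er kernels, we find for $\xi\in\frac1{n_1}\Z$ that
\begin{equation}\label{fourier}
\E\,\ee(s\xi)=\sum\ \prod_{p\in R}\left(1-\frac{|c_p|}{T_p}\right),
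\end{equation}
where the sum is over the integer vectors with $|c_p|<T_p$ and $\sum_p c_p/\sigma_p\equiv\xi\pmod 1$. There is at most one such vector, since $\xi$ determines $c_p$ modulo $p$. Taking $\xi=0$, we see that the weights add up to $1$.

\item \emph{For each $p\in R$, the probability that $\|s/\sigma_p\|\ge1/V_p$ is at most $1/(4k)$.}

By \eqref{fourier}, $\E\,\ee(js/\sigma_p)=1-j/T_p$ for $0\le j<T_p$. Hence the non-negative random variable $1-\operatorname{Re}\,[V_p]_{\ee(s/\sigma_p)}/V_p$ has mean $(V_p-1)/(2T_p)\le1/(8k)$. By \eqref{geom} it is at least $1/2$ on the event in question. Apply Markov's inequality.

\item Let $\sigma\mid n$ with $\sigma>1$ and $\mu(\sigma)=1$. Write $\sigma=d_0d_1$ with $d_0\mid n_0$ and $d_1\mid n_1$, so that
\begin{equation}\label{split}
\frac t\sigma=\frac{n_1/d_1}{d_0}+\frac{n_0}{d_0}\cdot\frac s{d_1}.
\end{equation}
\emph{If $d_1$ is non-trivial, then the probability that $\|t/\sigma\|\le1/(2J)$ is at most $4/J$.}

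Let $1\le j<J$. The number $j'=jn_0/d_0$ divides $M^2$. Suppose that $j'/d_1\equiv\sum_p c_p/\sigma_p$ with $|c_p|<T_p$. Multiplying by $M^2/j'$ gives a relation for $d_1$, because $M^2(T_p-1)<\delta p$. This is impossible in a free box. So $\E\,\ee(jt/\sigma)=0$ by \eqref{fourier} and \eqref{split}. It follows that $\E\,|[J]_{\ee(t/\sigma)}|^2=J$. Apply \eqref{geom} and Markov's inequality.

\item \emph{Conclusion.} The events in steps 2 and 3 have total probability at most $1/4+2^{k-1}\cdot4/J=1/2$. Fix an $s$ outside all of them. Then
\[
\|t/\sigma_p\|=\|n_0s/\sigma_p\|\le M/V_p\le8kM^3/(\delta p).
\]
It remains to treat the $\sigma$ in step 3 for which $d_1$ is trivial. For these we have $d_0>1$, since $\sigma>1$ and $\mu(\sigma)\ne\mu(\sigma_p)$. So the first term in \eqref{split} is at distance at least $1/d_0$ from $\Z$. The second term is an integer if $d_1=1$, and it is within $M/(d_0V_p)\le1/(2d_0)$ of an integer if $d_1=\sigma_p$. Hence $\|t/\sigma\|\ge1/(2d_0)\ge1/(2J^k)$.\qedhere
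\end{enumerate}
\end{proof}

\begin{theorem}[Terms from a free box]\label{box}
For every free $\delta$-box we have
\[
\theta(\Phi_n)\ \ge\ e^{-O(k^22^k)}\prod_{p\in R}(\delta p).
\]
\end{theorem}

\begin{proof}
Let $t$ be as in Lemma~\ref{goodroot}. Put $\zeta=\ee(t/n)$ and $U_p=\lfloor\delta p/(16kM^3)\rfloor\ge1$. The factors of $F(\zeta)$ satisfy
\begin{align*}
\left|[U_p]_{\ee(t/\sigma_p)}\right|&\ge U_p/2\ge\delta p/(64kM^3)&&\text{by \eqref{geom},}\\
|1-\ee(t/\sigma)|&\ge4\|t/\sigma\|\ge J^{-k}&&\text{by Lemma \ref{goodroot}.}
\end{align*}
So Lemma~\ref{value} gives $\theta(\Phi_n)\ge2^{-2^k}J^{-k2^{k-1}}(64kM^3)^{-k}\prod_{p\in R}(\delta p)$.
\end{proof}

\section{Layers}\label{sec:layers}

In this section we build a large free box. We sort the primes into layers by size and make a random choice in each layer. Lemmas~\ref{single}, \ref{prob} and \ref{count} then show that a relation is unlikely.

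Throughout the section, $\delta=1/2$ and $u=\log n/\log p_{\max}\ge u_0$, where $u_0$ is a sufficiently large absolute constant.

\begin{notation}[Layers and rows]\label{layers}
For $i\ge0$ put $L_i=2^{-i}\log p_{\max}$ and $N_i=2^iu$, so that $N_iL_i=\log n$.
\begin{enumerate}
\item \emph{Layer $i$} is the set of primes $p\mid n$ with $p>2M^4$ and $L_i/2<\log p\le L_i$. Its size is $k_i$.
\item The layer is \emph{active} if $k_i\ge N_i^{1/2}$. Then $b_i$ denotes the least prime with $b_i^2\log b_i\ge1000\,k_i$.
\item List an active layer in decreasing order, and cut its first $2b_i^2$ primes into $2b_i$ consecutive \emph{rows} of length $b_i$. Let $R_i$ be the set of its remaining primes. Let $R$ be the union of the $R_i$.
\end{enumerate}
\end{notation}

\noindent This makes sense: by Bertrand's postulate and since $u_0$ is large, every active layer satisfies
\begin{equation}\label{sizes}
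N_i^{1/5}\le b_i,\qquad 2b_i^2\le k_i\le b_i^3,\qquad k_i\le2N_i,\qquad b_i^2=O(k_i/\log u).
\end{equation}

\begin{notation}[The random box]\label{random}
For each active layer $i$, fix an odd integer $h_i$ with $b_i/8\le h_i\le b_i/4$. Write $b=b_i$ and $h=h_i$.
\begin{enumerate}
\item The first $b$ rows are the \emph{code rows}. Label their primes $q_{v,v'}$ with $v,v'\in\F_b$, where $v$ indexes the row. Assign distinct polynomials $f_p\in\F_b[X]$ of degree at most $2$ to the primes $p\in R_i$, and put
\[
\alpha_p=\prod_{v\in\F_b}q_{v,f_p(v)} .
\]
\item The next $h$ rows are the \emph{random rows}. For $p\in R_i$, let $\tau_p$ be a product of one prime from each random row. All these choices are uniform and independent.
\item Put $\sigma_p=p\,\alpha_p\tau_p$.
\item The \emph{scale} $S_i$ is the sum, over the first $b+h$ rows, of the logarithm of the largest prime in the row.
\end{enumerate}
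\end{notation}

\noindent Since $1+b+h$ is odd, every outcome is a $\frac12$-box. Two different $\alpha_p$ have at most two prime factors in common. Every prime in a row exceeds the largest prime in the next row, so for $p\in R_i$ we have
\begin{equation}\label{scale}
S_i-L_i\le\log(\alpha_p\tau_p)\le S_i,\qquad\qquad b_iL_i/2\le S_i\le2b_iL_i .
\end{equation}
We first use the freedom in the $h_i$ to keep the scales apart.

\begin{lemma}[Separation]\label{separate}
The $h_i$ can be chosen so that $|S_i-S_j|>2(L_i+L_j)$ for all active $i\ne j$.
\end{lemma}

\begin{proof}
We choose them in increasing order of $i$. It suffices to ensure $|S_i-S_j|>3L_j$ for all active $j<i$. There are at least $b_i/20$ candidates for $h_i$, and the corresponding values of $S_i$ are more than $L_i$ apart. So a given $j$ excludes at most $7L_j/L_i$ candidates. If it excludes any, then $b_jL_j/2-3L_j\le2b_iL_i$ by \eqref{scale}, and hence $L_j/L_i\le5b_i/b_j$. By \eqref{sizes}, the total number excluded is at most
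\[
35\,b_i\sum_{j\ge0}N_j^{-1/5}\ <\ b_i/20.\qedhere
\]
\end{proof}

\noindent From now on the $h_i$ are fixed in this way.

\begin{notation}[Pieces]
Let $d$ be a product of distinct primes of an active layer $i$. Put
\[
W(d)=\{p\in R_i: p\mid d\},\qquad w(d)=|W(d)|,\qquad r_i=\lfloor b_i/100\rfloor,\qquad \rho(d)=b_i^{-h_i\min(w(d),\,r_i)} .
\]
We call $d$ a \emph{piece} if claims 2 and 3 of Lemma~\ref{shape} hold with $d$ in place of $\sigma$, for at least one outcome of the $\tau_p$.
\end{notation}

\noindent The set of pieces does not depend on the outcome. If $\sigma$ has a relation, then by Lemma~\ref{shape} it is a product $\prod_id_i$ with one piece from each active layer. The only piece with $w(d)=0$ is $d=1$.

\begin{lemma}[The least scale]\label{single}
Suppose that a non-trivial $\sigma=\prod_jd_j$ has a relation. Among the layers with $d_j\neq1$, let $i$ be the one of least scale. Then $w(d_i)\ge2$.
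\end{lemma}

\begin{proof}
Suppose that $W(d_i)=\{p\}$. By Lemma~\ref{shape}, $d_i=\sigma_p$ and $\|c_p/\sigma_p\|\ge1/\sigma_p$. Let $p'\in W(d_j)$ with $j\ne i$. We bound the other terms of \eqref{rel}:
\begin{align*}
\sigma_p\cdot M^2/\sigma&<M^2/(2M^4)&&\text{since $\sigma/\sigma_p$ has a prime factor above $2M^4$,}\\
\sigma_p\cdot|c_{p'}|/\sigma_{p'}&\le e^{S_i+L_i}\,e^{L_j-S_j}&&\text{by \eqref{scale},}\\
&<e^{-L_i-L_j}<1/(2M^4)&&\text{by Lemma \ref{separate}.}
\end{align*}
Hence \eqref{rel} gives $\sigma_p\|c_p/\sigma_p\|<(M^2+k)/(2M^4)<1$, a contradiction.
\end{proof}

\noindent The next lemma is where the code is used. It says that a divisor with a relation remembers the random choices.

\begin{lemma}[Probability of a relation]\label{prob}
A fixed product of pieces $\sigma=\prod_id_i$ has a relation with probability at most $\prod_i\rho(d_i)$.
\end{lemma}

\begin{proof}
For $p\in R$ dividing $\sigma$, let $c_p$ be the solution of least absolute value of \eqref{cp}. It is a function of $\tau_p$ alone, and it is coprime to $\tau_p$. Let $E_i$ be the event that no prime of layer $i$ divides the denominator of
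\begin{equation}\label{local}
\frac{M^2}\sigma-\sum_{p\in W(d_i)}\frac{c_p}{p\,\alpha_p\tau_p}.
\end{equation}
A relation for $\sigma$ implies all the $E_i$, and these events are independent. So it suffices to show that $E_i$ has probability at most $\rho(d_i)$. We drop the index $i$.

Choose $W'\subseteq W(d)$ with $\min(w(d),r)$ elements, and condition on the $\tau_p$ with $p\notin W'$. Each $\tau_p$ has $b^h$ equally likely values. So it suffices to show that, for each $p\in W'$, at most one value of $\tau_p$ occurs in an outcome belonging to $E$. Take two such outcomes, in which $(c_p,\tau_p)$ equals $(c,\tau)$ and $(c',\tau')$.
\begin{enumerate}
\item Let $A$ be the product of the primes of $\alpha_p$ that divide no $\alpha_{p'}$ with $p'\in W'\setminus\{p\}$. There are at least $b-2r\ge h+1$ of them. Hence $A>q^{h+1}$, where $q$ is the largest prime in the random rows.
\item Subtract the two values of \eqref{local}. The term $M^2/\sigma$ and the terms outside $W'$ cancel. The terms in $W'\setminus\{p\}$ have denominators coprime to $A$. Hence so does $(c\tau'-c'\tau)/(p\,\alpha_p\tau\tau')$, which means that $A$ divides $c\tau'-c'\tau$.
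\item We have $|c\tau'-c'\tau|<p\,q^h<A$. Therefore $c/\tau=c'/\tau'$. Both fractions are in lowest terms, so $\tau=\tau'$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}[Counting pieces]\label{count}
The pieces $d$ of an active layer $i$ satisfy
\[
\sum_{w(d)=1}\rho(d)\le k_i\qquad\text{and}\qquad\sum_{w(d)\ge2}\rho(d)\le e^{-b_i/20}.
\]
\end{lemma}

\begin{proof}
Write $b,h,r$ for $b_i,h_i,r_i$. We distinguish three ranges of $w=w(d)$.
\begin{enumerate}
\item $w=1$. Then $d$ is a possible value of some $\sigma_p$. There are at most $k_ib^h$ such values, and each has $\rho(d)=b^{-h}$.

\item $2\le w\le r$. There are at most $k_i^w$ choices for $W(d)$. Fix one. A prime in the code rows divides $d$ if it divides exactly one $\alpha_p$ with $p\in W(d)$, and it does not divide $d$ if it divides none. At most $w(w-1)$ primes remain undecided, which gives at most $2^{wb/100}$ choices. From each random row, $d$ contains at most $w$ primes. The number of ways to select them is at most
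\[
\binom{b+w}{w}\le\frac{(1.01\,b)^w}{w!}\le\left(\frac{3b}4\right)^w,
\]
because $w!\ge2^{w/2}$. No prime from the other rows divides $d$. As $\rho(d)=b^{-hw}$, the pieces with this $w$ contribute at most
\[
\left(k_i\,2^{b/100}(3/4)^{h}\right)^w\le\left(b^3\,2^{b/100}(3/4)^{b/8}\right)^w\le e^{-bw/35}.
\]
Here we used that $\frac18\log\frac43-\frac1{100}\log2>0.029>\frac1{35}$ and that $b$ is large.

\item $w>r$. There are at most $2^{k_i}$ pieces in all. Each of those in this range has
\[
\rho(d)=b^{-hr}\le e^{-b^2(\log b)/1000}\le e^{-k_i}.
\]
\end{enumerate}
The last two ranges contribute at most $2e^{-2b/35}+(2/e)^{k_i}\le e^{-b/20}$.
\end{proof}

\begin{theorem}[A large free box]\label{existence}
If $u\ge u_0$, then there is a free $\frac12$-box with
\[
\prod_{p\in R}p\ \ge\ (2M^4)^{-k}\ n^{1-O(1/\log u)} .
\]
\end{theorem}

\begin{proof}
We show that the random box is large, and that it is free with positive probability.
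\begin{enumerate}
\item \emph{Size.} The prime factors of $n$ outside $R$ are of three kinds. The sums of their logarithms are at most
\begin{align*}
&k\log(2M^4)&&\text{for the primes in no layer,}\\
&\textstyle\sum_iN_i^{1/2}L_i\le4u^{-1/2}\log n&&\text{for the inactive layers,}\\
&\textstyle\sum_i2b_i^2L_i=O(\log n/\log u)&&\text{for the rows.}
\end{align*}
The last line uses \eqref{sizes} and $\sum_ik_iL_i\le2\log n$.

\item \emph{If $i,j$ are active and $S_j>S_i$, then $N_j<N_i^2$.}

By \eqref{scale}, $2b_jL_j>b_iL_i/2\ge2L_i$. So $b_j>L_i/L_j=N_j/N_i$. On the other hand, $b_j^2\le N_j$ by \eqref{sizes}.

\item \emph{Freeness.} Sort the non-trivial divisors that could have a relation by the layer $i$ of Lemma~\ref{single}. Then
\begin{align*}
\Pr(\text{the box is not free})
&\le\sum_i\ \Big(\sum_{w(d_i)\ge2}\rho(d_i)\Big)\prod_{j:\,S_j>S_i}\Big(\sum_{d_j}\rho(d_j)\Big)&&\text{by Lemmas \ref{single} and \ref{prob},}\\
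&\le\sum_i e^{-b_i/20}\prod_{j:\,S_j>S_i}(k_j+2)&&\text{by Lemma \ref{count},}\\
&\le\sum_{i\ge0}\exp\left(-\tfrac1{20}N_i^{1/5}+O(\log^2N_i)\right)&&\text{by \eqref{sizes} and step 2.}
\end{align*}
In the last line we used that the product has $O(\log N_i)$ factors, each at most $4N_i^2$. Since $N_i\ge2^iu_0$ and $u_0$ is large, the final sum is less than $1$.\qedhere
\end{enumerate}
\end{proof}

\section{Roots}\label{sec:roots}

For primes of comparable size we can do better by tracking the multiplicities of roots exactly. Lemma~\ref{cycle} will give the lower bound in Theorem~\ref{balanced}, and Lemma~\ref{partial} the upper bound.

\begin{notation}
Let $n=p_1\cdots p_k$ with primes $p_1<\cdots<p_k$ and $k\ge2$. Put
\[
z_i=x^{n/p_i},\qquad z_{ij}=x^{n/(p_ip_j)},\qquad D=\sum_{i<j}\frac n{p_ip_j},\qquad f=\frac{\Phi_n}{1-x^n},\qquad G=f\prod_{i=1}^k(1-z_i).
\]
For $\zeta\in\mathbb{C}$, let $I(\zeta)=\{i: z_i(\zeta)=1\}$.
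\end{notation}

\begin{lemma}[Multiplicities]\label{mult}
We have
\begin{enumerate}
\item $z_{ij}(\zeta)=1$ if and only if $i,j\in I(\zeta)$. Also, $|I(\zeta)|=k$ if and only if $\zeta=1$.
\item The poles of $f$ are simple, and they are the $\zeta$ with $I(\zeta)\ne\emptyset$.
\item $G$ is a polynomial. At a pole $\zeta$ of $f$, it vanishes to order exactly $|I(\zeta)|-1$.
\item $\deg G\le D$, and the inequality is strict if $k\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows by taking greatest common divisors of the exponents. The roots of the polynomial $1/f$ are the non-primitive $n$-th roots of unity, which gives the second and third claims. Finally $\deg G=\varphi(n)-n+\sum_in/p_i$, and the fourth claim is the Bonferroni inequality for $\prod_i(1-1/p_i)$.
\end{proof}

\noindent A cycle has as many edges as vertices, while each proper non-empty set of its vertices spans fewer edges than it has elements. We use this to divide $G$ in such a way that only a pole at $1$ is created.

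\begin{lemma}[Cycle]\label{cycle}
$\displaystyle\theta(G)\ge\frac1e\left(\frac2{ek}\right)^{k-1}\frac{p_1^{2k-2}}n$.
\end{lemma}

\begin{proof}
For $k=2$ the right side is less than $1$. Let $k\ge3$, and put $m_i=n/(p_ip_{i+1})$, where $p_{k+1}=p_1$.
\begin{enumerate}
\item \emph{$H=(1-x)\,G\big/\prod_i(1-x^{m_i})$ is a polynomial with $H(1)\ne0$ and $\deg H\le D-\sum_im_i$.}

By Lemma~\ref{mult}-1, the denominator vanishes at $\zeta$ to an order equal to the number of edges of the $k$-cycle inside $I(\zeta)$. If $\zeta\ne1$ and $I(\zeta)\neq\emptyset$, this is at most $|I(\zeta)|-1$. If $\zeta=1$, it is $k$. Now use Lemma~\ref{mult}-3 and Lemma~\ref{mult}-4.

\item \emph{Every integer $j\ge\deg H$ is an exponent of $G$ plus a sum $\sum_ic_im_i$ with integers $c_i\ge0$.}

Indeed, the coefficient of $x^j$ in the power series $G/\prod_i(1-x^{m_i})=H/(1-x)$ is $H(1)\ne0$.

\item \emph{Counting.} Apply step 2 to the integers $j$ with $\deg H\le j\le\deg H+D/k$. There are more than $D/k$ of them. The vectors $c$ that occur satisfy $\sum_i(c_i+1)m_i\le D+D/k$. So the unit cubes $c+[0,1)^k$ lie in a simplex of volume
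\[
\frac{(D+D/k)^k}{k!\,\prod_im_i}\le\frac{eD^k}{k!\,n^{k-2}} .
\]
Hence $\theta(G)\ge(k-1)!\,n^{k-2}/(eD^{k-1})$. To finish, use $D\le\binom k2n/p_1^2$ and $(k-1)!\ge((k-1)/e)^{k-1}$.\qedhere
\end{enumerate}
\end{proof}

\begin{example}
For $k=3$ we have $H=1$. For $k=4$ we have $H=\Phi_{p_1p_3}\Phi_{p_2p_4}$.
\end{example}

\begin{lemma}[Partial fractions]\label{partial}
Let $a_1<\cdots<a_k$ be positive integers such that $a_j-a_i$ divides $a_j$ for all $i\ne j$. Let $P$ be a positive integer such that all $p_i=a_iP+1$ are prime. Then $\theta(\Phi_n)=O(n/P)$, where the constant depends only on $a_1,\ldots,a_k$.
\end{lemma}

\begin{proof}
In this proof the implied constants may depend on the $a_i$. The integers $c_{ji}=a_j/(a_j-a_i)$ satisfy $c_{ij}p_j+c_{ji}p_i=1$, and so $z_{ij}=z_i^{c_{ij}}z_j^{c_{ji}}$. Put
\[
G_i=\frac G{\prod_{j\ne i}(1-z_{ij})},\qquad B_i=\prod_{j\ne i}\frac{1-z_j^{c_{ji}}}{1-z_j},\qquad \lambda_i=\prod_{j\ne i}\frac{1-z_j^{c_{ji}}}{1-z_{ij}} .
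\]
By Lemma~\ref{mult}, $G_i$ is a polynomial of degree at most $D=O(n/P^2)$. Also $B_i$ is a Laurent polynomial with $O(1)$ terms, whose exponents are $O(n/P)$ in absolute value. Consider
\[
Y=f-\sum_i\frac{G_iB_i}{1-z_i}=f\cdot\Big(1-\sum_i\lambda_i\Big).
\]
\begin{enumerate}
\item \emph{$Y$ is a Laurent polynomial.}

A non-zero pole of $Y$ can only be a $\zeta$ with $I=I(\zeta)\ne\emptyset$. Since the poles of $f$ are simple, it suffices to show that the $\lambda_i$ are regular at $\zeta$ and that $\sum_i\lambda_i(\zeta)=1$.

If $i\notin I$, then no denominator in $\lambda_i$ vanishes at $\zeta$, while the numerators with $j\in I$ do. So $\lambda_i(\zeta)=0$. Let $i\in I$. The factors with $j\notin I$ take the value $1$, because $z_{ij}(\zeta)=z_j(\zeta)^{c_{ji}}\ne1$. The factors with $j\in I$ take the value $c_{ji}p_i$, by l'H\^opital's rule. Hence
\[
\sum_i\lambda_i(\zeta)=\sum_{i\in I}(a_iP+1)^{|I|-1}\prod_{j\in I\setminus\{i\}}\frac{0-a_j}{a_i-a_j}=1,
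\]
by Lagrange interpolation of $(XP+1)^{|I|-1}$ at the nodes $a_i$ $(i\in I)$, evaluated at $X=0$.

\item \emph{Counting.} The poles of $Y$ at $0$ and $\infty$ have order $O(n/P)$, so $\theta(Y)=O(n/P)$. Finally,
\[
\Phi_n=(1-x^n)\,Y+\sum_iG_i\,B_i\,[p_i]_{z_i},
\]
and each summand has $O(n/P)$ terms.\qedhere
\end{enumerate}
\end{proof}

\section{Terms}\label{sec:terms}

We now assemble the three theorems of the introduction, ending with the main one. For the examples we need the Maynard--Tao theorem~\cite{Maynard}, in the form stated in~\cite{BFT}:

\begin{quote}
For every $k\ge2$ there is a $K$ with the following property. Take $K$ pairwise non-proportional linear polynomials in $\Z[X]$ with positive leading coefficients, whose product has no fixed prime divisor. Then there are infinitely many positive integers at which at least $k$ of them take prime values.
\end{quote}

\begin{proof}[Proof of Theorem \ref{balanced}]
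We prove the two claims in turn.
\begin{enumerate}
\item By the definition of $G$,
\[
\Phi_n\prod_{i\ge2}(1-z_i)=G\cdot[p_1]_{z_1}.
\]
Since $p_1\ge k^2$, we have $\deg G\le D<n/p_1$. So the right side has exactly $p_1\theta(G)$ terms, and $\theta(\Phi_n)\ge2^{1-k}p_1\theta(G)$. The first bound follows from Lemma~\ref{cycle}. If $p_k\le2p_1$, then $p_1\ge n^{1/k}/2$, which gives the second.

\item Following Heath-Brown~\cite{HB}, call a set of positive integers \emph{special} if the difference of any two members divides both. Let $\mathcal A$ be special, and let $A$ be a positive common multiple of its members. Then $\{A\}\cup(A+\mathcal A)$ is special, has one more member, and lies in $[A,2A]$. Starting from $\{1\}$, we obtain a special set of size $K$ inside an interval $[A,2A]$.

Consider the polynomials $aX+1$ with $a$ in this set. Their product is $1$ at $X=0$, so the Maynard--Tao theorem applies. By the pigeonhole principle there are fixed members $a_1<\cdots<a_k$ such that all $p_i=a_iP+1$ are prime for infinitely many $P$. For these $P$ we have $p_k\le2p_1$, and $n^{1/k}/P$ is bounded. Apply Lemma~\ref{partial}.\qedhere
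\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{typical}]
Let $X$ be large, and put $k=\lfloor1.005\log\log X\rfloor$ and $\delta=(\log X)^{-2}$. Let $M$ be as in Notation~\ref{basic}.
\begin{enumerate}
\item \emph{All but $o(X)$ of the $n\le X$ exceed $X^{1/2}$, have at most $k$ distinct prime factors, and satisfy $\rad(n)\ge n/\log X$.}

The second condition is the Hardy--Ramanujan theorem. If the third fails, then $n$ is divisible by a square greater than $\log X$, and there are $O(X/\sqrt{\log X})$ such $n$.

\item For an $n$ as in step 1, consider the $\delta$-box for $\rad(n)$ in which $R$ consists of all prime factors above $M^4/\delta$, and $\sigma_p=p$. \emph{This box is free for all but $o(X)$ of these $n$.}

Suppose that a non-trivial $\sigma$ has a relation. By Lemma~\ref{shape}-2 it is a product of at least two primes of $R$. Write $\sigma=pm$, where $p$ is the least of them, so that $m>p$. By \eqref{cp}, $c_pm\equiv M^2\pmod p$ with $0<|c_p|<\delta p$. Thus $m$ lies in one of at most $2\delta p$ residue classes modulo $p$. In each class, the sum of $1/m$ over $p<m\le X$ is at most $(1+\log X)/p$. So the number of $n\le X$ with such a divisor $pm$ is at most
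\[
\sum_{p\le X}\frac Xp\cdot2\delta\,(1+\log X)=O(\delta X\log X\log\log X)=o(X).
\]

\item For the remaining $n$, Theorem~\ref{box} gives
\[
\theta(\Phi_n)=\theta(\Phi_{\rad(n)})\ \ge\ e^{-O(k^22^k)}\,\delta^k\,(M^4/\delta)^{-k}\rad(n)\ \ge\ n\,e^{-O(k^22^k)} .
\]
Since $1.005\log2<0.7$, we have $k^22^k=o((\log n)^{0.7})$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (Main)]
Suppose first that $u\ge u_0$, and take the free box of Theorem~\ref{existence}. Then
\begin{align*}
\theta(\Phi_n)&\ge e^{-O(k^22^k)}\prod_{p\in R}\frac p2&&\text{by Theorem \ref{box},}\\
&\ge e^{-O(k^22^k)}\,(4M^4)^{-k}\,n^{1-O(1/\log u)}&&\text{by Theorem \ref{existence},}\\
&\ge e^{-Ck^22^k}\,n^{1-C/\log2u}&&\text{since $\log M=O(2^k)$,}
\end{align*}
for a suitable absolute constant $C$. We may assume $C\ge\log2u_0$. Then for $u<u_0$ the claimed bound is at most $1$, so it holds as well.
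\end{proof}

\begin{remark}[Inverse cyclotomic polynomials]\label{inverse}
Theorem~\ref{main} also holds for $\Psi_n=(x^n-1)/\Phi_n$. Indeed, $\Psi_n=-\prod_{\sigma\mid n,\,\sigma>1}(1-x^{n/\sigma})^{-\mu(\sigma)}$. So we replace $\mu$ by $-\mu$ in Section~\ref{sec:boxes}, considering only divisors $\sigma>1$ in the products, and we take the $h_i$ even in Section~\ref{sec:layers}. In Lemma~\ref{value} we then have $\Psi_nQ=-F$, and no differentiation is needed. Nothing else changes.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAHL} A.~Al-Kateeb, M.~Ambrosino, H.~Hong and E.~Lee. Maximum gap in cyclotomic polynomials. \emph{J. Number Theory}, 2021. arXiv:1911.11667.

\bibitem{AD} A.~Al-Kateeb and A.~Dagher. On the number of terms of some families of the ternary cyclotomic polynomials $\Phi_{3p_2p_3}$. arXiv:2207.07393, 2022.

\bibitem{AHL} A.~Al-Kateeb, H.~Hong and E.~Lee. Explicit expression for a family of ternary cyclotomic polynomials. arXiv:1801.01186, 2018.

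\bibitem{BFT} W.~D. Banks, T.~Freiberg and C.~L. Turnage-Butterbaugh. Consecutive primes in tuples. \emph{Acta Arith.} 167, 2015. arXiv:1311.7003.

\bibitem{BPV} P.~T. Bateman, C.~Pomerance and R.~C. Vaughan. On the size of the coefficients of the cyclotomic polynomial. In \emph{Topics in Classical Number Theory}, North-Holland, 1984, 171--202.

\bibitem{Bz12} B.~Bzd\c{e}ga. Sparse binary cyclotomic polynomials. \emph{J. Number Theory} 132, 2012. arXiv:1101.3720.

\bibitem{Bz14} B.~Bzd\c{e}ga. Jumps of ternary cyclotomic coefficients. \emph{Acta Arith.} 163, 2014. arXiv:1301.7174.

\bibitem{Carlitz} L.~Carlitz. The number of terms in the cyclotomic polynomial $F_{pq}(x)$. \emph{Amer. Math. Monthly} 73:979--981, 1966.

\bibitem{Fouvry} \'E.~Fouvry. On binary cyclotomic polynomials. \emph{Algebra Number Theory} 7:1207--1223, 2013.

\bibitem{HB} D.~R. Heath-Brown. The divisor function at consecutive integers. \emph{Mathematika} 31:141--149, 1984.

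\bibitem{HLLP} H.~Hong, E.~Lee, H.-S. Lee and C.-M. Park. Maximum gap in (inverse) cyclotomic polynomial. \emph{J. Number Theory} 132:2297--2315, 2012.

\bibitem{Lenstra} H.~W. Lenstra, Jr. Vanishing sums of roots of unity. In \emph{Proc. Bicentennial Congress Wiskundig Genootschap}, Part II, Math. Centrum, Amsterdam, 1979, 249--268.

\bibitem{Maynard} J.~Maynard. Dense clusters of primes in subsets. \emph{Compos. Math.} 152, 2016. arXiv:1405.2593.

\bibitem{NW} N.~Nisan and A.~Wigderson. Hardness vs randomness. \emph{J. Comput. System Sci.} 49:149--167, 1994.

\bibitem{Sanna} C.~Sanna. A survey on coefficients of cyclotomic polynomials. \emph{Expo. Math.}, 2022. arXiv:2111.04034.

\bibitem{SW} I.~E. Shparlinski and L.~P. Wijaya. On nonzero coefficients of binary cyclotomic polynomials. arXiv:2307.07229, 2023.

\bibitem{Zheng} Q.-Y. Zheng. The totient bound and extremal gaps in cyclotomic polynomials. arXiv:2611.22795, 2026.

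\end{thebibliography}

\end{document}
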